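\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ob}{Ob}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

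\begin{document}
\title{Optimal bounds for the liftability of log surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,D)$ be a log smooth projective surface in characteristic $p$. We prove that it lifts to the Witt vectors if $\kappa(K_Y+\frac12D)=-\infty$ and $p>13$, and that it lifts formally if $\kappa(K_Y+\frac12D)=0$ and $p>19$. Both bounds are optimal. This settles the conjecture of Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko and Yoshikawa on the log liftability of log del Pezzo pairs with standard coefficients: it is true for $p>13$ and false for $p=7,11,13$. We also show that $p>13$ is the optimal bound in the Bogomolov--Sommese vanishing theorem for log canonical surfaces not of log general type, and that for $p>13$ klt Calabi--Yau surface pairs with standard coefficients have index at most $66$.
\end{abstract}

\maketitle

\section{Main results}

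Let $k$ be an algebraically closed field of characteristic $p>0$ and let $W$ be its ring of Witt vectors. Vanishing theorems of Kodaira type may fail over $k$, but they hold on log smooth surfaces which lift modulo $p^2$ \cite{Hara}. It is therefore useful to know which surface pairs $(X,\Delta)$ are \emph{log liftable}, that is, have a log resolution $f\colon Y\to X$ such that $(Y,\Supp f_*^{-1}\Delta+\Exc f)$ lifts to $W$. After the work of Cascini, Tanaka and Witaszek \cite{CTW} and Lacini's classification \cite{Lacini}, it was proved in \cite{ABL} that klt del Pezzo surfaces are log liftable for $p>5$.

Adjunction on threefolds produces surfaces with a boundary whose coefficients are \emph{standard}, that is, equal to $1$ or to $1-\frac1n$ for an integer $n\geq2$. Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko and Yoshikawa conjectured in the introduction to \cite{QFS1} that for $p>5$ every log del Pezzo pair with standard coefficients is log liftable. They proved a weak form of this statement, which implies the conjecture when the log pullback of $\Delta$ to the minimal log resolution is effective, see \cite[Theorem 4.10]{QFS2} and \cite[Proposition 2.6]{BWX}. For pairs with a reduced boundary and log Kodaira dimension zero, Kawakami \cite[Theorem 1.3]{Kaw} proved a lifting theorem for $p>p_0$. The constant $p_0$ is not effective, and he showed that $p_0\geq19$.

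We treat both problems by a single criterion.

\begin{thm}\label{thm:main}
Let $Y$ be a smooth projective surface over $k$ and let $D$ be a reduced simple normal crossing divisor on $Y$.
\begin{enumerate}[(1)]
\item If $\kappa(K_Y+\hf D)=-\infty$ and $p>13$ then $H^2(Y,T_Y(-\log D))=0$ and $(Y,D)$ lifts to $W$.
\item If $\kappa(K_Y+\hf D)=0$ and $p>19$ then $(Y,D)$ lifts formally to $W$. If moreover $H^2(Y,\cO_Y)=0$ then it lifts to $W$.
\end{enumerate}
There are pairs with $Y$ rational which do not lift modulo $p^2$ and have $\kappa(K_Y+\hf D)=-\infty$ for each of $p=7,11,13$, and $\kappa(K_Y+\hf D)=0$ for $p=19$.
\end{thm}

\begin{cor}\label{cor:dP}
Assume that $p>5$. All log del Pezzo pairs with standard coefficients over $k$ are log liftable if and only if $p>13$.
\end{cor}

\begin{proof}
Let $f\colon Y\to X$ be a log resolution of such a pair $(X,\Delta)$ and put $D=\Supp f_*^{-1}\Delta+\Exc f$. The coefficients of $\Delta$ are at least $\hf$, so $f_*(K_Y+\hf D)\leq K_X+\Delta$. Hence $\kappa(K_Y+\hf D)=-\infty$, and for $p>13$ Theorem \ref{thm:main}(1) applies. For $p\in\{7,11,13\}$ we show in Example \ref{ex:dP} that
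\[
\bigl(\P(1,2,5),\ \hf\{z^3+y^5z+x^py^{(15-p)/2}=0\}\bigr)
\]
is a log del Pezzo pair which is not log liftable.
\end{proof}

The vanishing in Theorem \ref{thm:main}(1) can be checked after a field extension, so the positive part of the corollary holds over perfect fields, as in \cite{QFS1}. The same push-forward argument shows that Theorem \ref{thm:main} applies to every log resolution of a normal projective surface $X$ with a reduced divisor $B$ such that $\kappa(K_X+B)\leq0$. Thus in Kawakami's lifting theorem one can take $p_0=19$. For K3 surfaces the lifting has to be understood in the formal sense, whatever the bound, see Remark \ref{rem:K3}.

Kawakami also proved the Bogomolov--Sommese vanishing for log canonical surfaces not of log general type in large characteristic \cite[Theorem 1.2]{Kaw}. He found the optimal bounds in log Kodaira dimensions $-\infty$ and $1$. We find it in the remaining case, where it is smaller than the bound for liftability.

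\begin{thm}\label{thm:BS}
Assume that $p>13$. Let $(X,B)$ be a projective log canonical surface with $\kappa(K_X+\lfloor B\rfloor)\neq2$. Then for every big Weil divisor $L$ we have
\[
H^0\bigl(X,\Omega^{[1]}_X(\log\lfloor B\rfloor)(-L)\bigr)=0.
\]
For $p=7,11,13$ this fails with $B=0$ on some K3 surface with rational double points.
\end{thm}

Finally, Bernasconi, Witaszek and Xu \cite[Corollary 1.3]{BWX} proved that for $p>42$ the index of a klt Calabi--Yau surface pair with standard coefficients is prime to $p$ and at most $66$. They asked for an explicit bound in smaller characteristics. We answer this for $p>13$. We do not treat $p\leq13$.

\begin{thm}\label{thm:index}
Let $(X,\Delta)$ be a projective klt surface with standard coefficients such that $K_X+\Delta\equiv0$, and let $I$ be the least positive integer with $I(K_X+\Delta)\sim0$. If $p>13$ then $I\leq66$. If $p>19$ then $p\nmid I$, and $I\leq21$ in case $\Delta=0$.
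\end{thm}

To prove Theorem \ref{thm:main} we run the Minimal Model Program (MMP) for $(Y,\hf D)$ and work on the minimal resolution of the outcome. Its exceptional divisor is very restricted \cite[\S6]{Palka}. A nonzero obstruction space gives a twisted vector field tangent to the boundary, and we count its zeros. Two ingredients have close precedents. The special role of the cusps $y^2=x^{2m+1}$ of a curve with coefficient $\hf$ was recognized in \cite[Theorem 3.10]{QFS2}. Weaker forms of Lemmas \ref{lem:genus} and \ref{lem:tame} appear in \cite[Theorem 4.9]{QFS2} and \cite[Proposition 3.1]{BWX}.

Section \ref{sec:prelim} collects the results we quote. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:negative} and \ref{sec:zero}. In Section \ref{sec:appl} we deduce Theorems \ref{thm:BS} and \ref{thm:index}. All counterexamples are in Section \ref{sec:optimal}.

\tableofcontents

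\section{Preliminaries}\label{sec:prelim}

From now on $p>5$. Surfaces are normal and projective. Pullbacks and intersection numbers of Weil divisors are taken in the sense of Mumford. The \emph{coefficient} of a divisor over a pair is the negative of its discrepancy. The \emph{index} of a $\Q$-divisor $\Theta\sim_\Q0$ is the least $m>0$ for which $m\Theta$ is integral and principal. We use the MMP and the abundance theorem for log canonical surfaces \cite{Tanaka}.

\subsection{Liftings and obstructions}

Put $W_n=W/p^n$. Let $(Y,D)$ be log smooth, with $D$ reduced. A \emph{lifting} of $(Y,D)$ to $W_n$ is a smooth $W_n$-scheme with special fiber $Y$, together with relative effective Cartier divisors lifting the components of $D$. A \emph{formal lifting} is a compatible system of liftings for all $n$. A \emph{lifting to $W$} is required to be projective over $W$. If $H^2(Y,T_Y(-\log D))=0$ then a formal lifting exists. If $H^2(Y,\cO_Y)=0$ then an ample line bundle extends to every formal lifting, which is therefore algebraizable; cf.\ \cite[Theorem 2.10]{Kaw}.

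Let $B$ be a reduced divisor and $L$ a Weil divisor on a surface $X$. We write $\Omega_X^{[1]}(\log B)(L)$ for the reflexive extension of $\Omega^1(\log B)\otimes\cO(L)$ from the log smooth locus, and we put
\[
\Ob(X,B)=H^0\bigl(X,\Omega^{[1]}_X(\log B)(K_X)\bigr).
\]
For a log smooth pair this space is dual to $H^2(X,T_X(-\log B))$. If $f\colon Y\to X$ is a birational morphism and $f_*D\leq B$ then restriction to an open subset gives
\begin{equation}\label{eq:Ob}
\Ob(Y,D)\subseteq\Ob(X,B).
\end{equation}

\begin{lem}[Liftings and blowups]\label{lem:blowup}
Let $\tau\colon Y'\to Y$ be the blowup of a point $x$ on a smooth surface.
\begin{enumerate}[(1)]
\item If $(Y,D)$ lifts formally then so does $(Y',D')$ for every reduced $D'\leq\tau_*^{-1}D+\Exc\tau$.
\item Assume that $Y$ is rational. Then every lifting $\mathcal Y'$ of $Y'$ to $W_2$ is the blowup of a lifting $\mathcal Y$ of $Y$ along a section. If a curve $C\subseteq Y$ has multiplicity $m$ at $x$ then every lifting of $\tau_*^{-1}C$ to $\mathcal Y'$ is the proper transform of a lifting of $C$ having multiplicity $m$ along this section.
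\end{enumerate}
\end{lem}

\begin{proof}
Both facts are standard. For (1), lift $x$ to a compatible system of sections contained in the liftings of the components of $D$ through $x$, and blow these sections up.

For (2), note that $(Y,x)$ lifts. Its liftings form a torsor under $H^1(Y,\mathfrak m_xT_Y)$ and those of $Y'$ form a torsor under $H^1(Y',T_{Y'})$. Since $R\tau_*T_{Y'}=\mathfrak m_xT_Y$, blowing up is a bijection between the two torsors. Line bundles on a rational surface lift uniquely. So a lifting of $\tau_*^{-1}C$ is cut out by a section of $\mathcal L\otimes\mathcal I^m$, where $\mathcal L$ lifts $\cO_Y(C)$ and $\mathcal I$ is the ideal of the center.
\end{proof}

\subsection{Logarithmic forms and cyclic covers}

We need three results from \cite{Kaw}. Part (1) below is contained in Theorem 1.2 there. Part (2) is the extension theorem of that paper, which for $L=0$ is due to Graf \cite[Theorem 1.2]{Graf}. Part (3) is \cite[Theorem 2.11]{Kaw}, a variant of \cite[Corollary 3.8]{Hara}.

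\begin{thm}\label{thm:quoted}
Let $(X,B)$ be a log canonical surface with $B$ reduced and let $L$ be a Weil divisor.
\begin{enumerate}[(1)]
\item If $\kappa(K_X+B)\in\{-\infty,1\}$ and $L$ is big then $H^0(X,\Omega_X^{[1]}(\log B)(-L))=0$.
\item If $f\colon Y\to X$ is a log resolution of $(X,B)$ then every section of $\Omega_X^{[1]}(\log B)(-L)$ extends to a section of $\Omega^1_Y(\log(f_*^{-1}B+\Exc f))(-\lceil f^*L\rceil)$.
\item If a log smooth surface $(Y,D)$ lifts to $W_2$ and $P$ is a nef and big $\Q$-divisor whose fractional part is supported on $D$ then $H^0(Y,\Omega_Y^1(\log D)(-\lceil P\rceil))=0$.
\end{enumerate}
\end{thm}

A \emph{normal K3 surface} is a surface with rational double points whose minimal resolution is a K3 surface. We denote Euler's function by $\varphi$. Note that $\varphi(I)\leq21$ implies that $I\leq66$ and that all prime factors of $I$ are at most $19$. The next lemma holds in characteristic zero, too.

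\begin{lem}[The canonical cover]\label{lem:cover}
Let $(X,\Delta)$ be a klt surface with standard coefficients such that $K_X+\Delta\sim_\Q0$. Assume that the index $I$ is invertible in the base field. Then there is a Galois cover $q\colon Z\to X$, with a cyclic group $G$ of order $I$, such that $K_Z=q^*(K_X+\Delta)\sim0$. The surface $Z$ is abelian or is a normal K3 surface, and $\varphi(I)\leq21$.
\end{lem}

\begin{proof}
The cover is obtained by extracting an $I$-th root of a function with divisor $I(K_X+\Delta)$, and $Z$ is klt, see \cite[Lemma 2.9]{BWX}. Since $K_Z\sim0$, the singularities of $Z$ are rational double points and its minimal resolution $\widetilde Z$ is K3 or abelian. In the latter case $Z=\widetilde Z$.

By construction a generator of $G$ acts on $H^0(K_{\widetilde Z})$ by a primitive $I$-th root of unity. So it has such an eigenvalue on the second crystalline (in characteristic zero, de Rham) cohomology group, which is free of rank at most $22$. It also fixes an ample class. Its characteristic polynomial has rational coefficients \cite{KatzMessing}, hence $\varphi(I)\leq21$.
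\end{proof}

\subsection{Minimal models for the coefficient one half}

\begin{notation}\label{not:model}
Let $(Y,D)$ be log smooth with $D$ reduced. Let $\psi\colon Y\to S$ be a complete run of the $(K_Y+\hf D)$-MMP and put $B=\psi_*D$. Let $\pi\colon S_0\to S$ be the minimal resolution. Put $B_0=\pi_*^{-1}B$ and $D_0=B_0+\Exc\pi$.
\end{notation}

The morphism $\psi$ factors through $S_0$, which is the surface underlying the almost minimal model of $(Y,\hf D)$ in the sense of \cite{Palka}. By \eqref{eq:Ob} we have
\[
\Ob(Y,D)\subseteq\Ob(S_0,D_0)\subseteq\Ob(S,B).
\]
We write $[a_1,\ldots,a_\ell]$ for a chain of smooth rational curves with self-intersection numbers $-a_1,\ldots,-a_\ell$.

\begin{lem}[Singularities of the minimal model]\label{lem:sing}
Every singular point $x\in S$ is of one of the following types.
\begin{enumerate}[(a)]
\item $x\notin B$ is a rational double point.
\item $x\notin B$ and $\pi^{-1}(x)=[3,2,\ldots,2]$ has $\ell\geq1$ components. Their coefficients with respect to $(S,\hf B)$ are $\frac{\ell}{2\ell+1},\ldots,\frac1{2\ell+1}$. We say that $x$ has \emph{order} $2\ell+1$.
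\item $x\in B$ and $\pi^{-1}(x)=[2,\ldots,2]$ has $r-1\geq1$ components. The curve $B_0$ meets this chain once, transversally, in the first component. The coefficients are $\frac{r-1}{2r},\ldots,\frac1{2r}$. We say that $x$ has \emph{order} $r$.
\end{enumerate}
At smooth points of $S$ the curve $B$ has at most double points.
\end{lem}

\begin{proof}
With respect to $(Y,\hf D)$, curves on $Y$ have coefficients at most $\hf$ and exceptional divisors over $Y$ have coefficients at most $0$. The MMP does not increase coefficients and it strictly decreases those of the contracted curves. Hence all exceptional divisors over $S$ have coefficients smaller than $\hf$. The singular germs with this property and their coefficients are listed in \cite[Lemmas 6.1(1) and 6.2]{Palka}. The blowup of a smooth point $x\in S$ has coefficient $\hf\operatorname{mult}_xB-1$, which gives the last claim.
\end{proof}

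Put $w(x)=2\ell^2/(2\ell+1)$ for a point of type (b). For the other types let $w(x)$ be the number of curves over $x$. If $S$ is rational then $K_{S_0}^2=10-\rho(S_0)$. A point of type (b) contributes $\ell/(2\ell+1)$ to $K_S^2-K_{S_0}^2$ and the others contribute nothing, so
\begin{equation}\label{eq:Noether}
K_S^2=10-\rho(S)-\sum_{x\in\Sing S}w(x).
\end{equation}
For a reduced $B'\leq B$, adjunction on $S_0$ gives
\begin{equation}\label{eq:adj}
(K_S+B')\cdot B'=2p_a(\pi_*^{-1}B')-2+\sum_j\Bigl(1-\frac1{r_j}\Bigr),
\end{equation}
where $r_j$ are the orders of the singular points of $S$ lying on $B'$. Since $B$ has only one branch at such a point, $\pi_*^{-1}B'$ is connected whenever $B'$ is.

\section{Negative Kodaira dimension}\label{sec:negative}

In this section $p>13$. In Subsections \ref{ssec:double} and \ref{ssec:field} we consider a surface $S$ with a reduced divisor $B$ such that
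\begin{equation}\label{eq:Fano}
\text{$(S,B)$ is as in Lemma \ref{lem:sing},\quad $\rho(S)=1$,\quad and $M:=-(2K_S+B)$ is ample.}
\end{equation}
We define $S_0$, $B_0$ and $D_0$ as in Notation \ref{not:model}. These conditions are preserved when a component is removed from $B$. The divisor $-K_S$ is ample, so $S_0$ is ruled. It is rational, because otherwise the ruling would descend to $S$, contrary to $\rho(S)=1$. Any two curves on $S$ meet.

\subsection{Double points of the boundary}\label{ssec:double}

A double point of a curve on a smooth surface is formally isomorphic to $y^2=x^{n+1}$ for some $n\geq1$. We call it a point of type $\rA_n$.

\begin{lem}[The double points are tame]\label{lem:genus}
If $B_0$ has a point of type $\rA_n$ then $p\nmid n+1$.
\end{lem}

\begin{proof}
We first show that $p_a(B_0)\leq7$. Write $B\equiv-\lambda K_S$, where $0<\lambda<2$. By \eqref{eq:adj}
\[
2p_a(B_0)-2\leq\lambda(\lambda-1)K_S^2<2K_S^2,
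\]
so we may assume that $K_S^2>7$. Then $\sum w(x)<2$ by \eqref{eq:Noether}. Since $w(x)$ is at least $\frac23$ times the number of curves over $x$, the morphism $\pi$ contracts at most two curves. A smooth rational surface of Picard rank $3$ contains at most one curve with self-intersection number smaller than $-1$. Hence $S_0$ is $\P^2$, $\F_2$ or $\F_3$.

On $\P^2$ we have $\deg B\leq5$, so $p_a(B_0)\leq6$. On $\F_e$, $e\in\{2,3\}$, let $a$ and $\epsilon$ be the intersection numbers of $B_0$ with a fiber and with the negative section. By Lemma \ref{lem:sing} we have $\epsilon\leq1$, and $\epsilon=0$ if $e=3$. Ampleness of $M$ means that $ea+\epsilon<2e+4$, so $a\leq3$. Thus $p_a(B_0)=(a-1)(\hf ea+\epsilon-1)\leq7$.

The curve $B_0$ is connected. Normalizing it at the given point we see that $p_a(B_0)\geq\lfloor n/2\rfloor$. Therefore $n+1\leq16<p$.
\end{proof}

\begin{lem}[Vector fields at a tame double point]\label{lem:local}
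Let $f=y^2-x^{n+1}$, where $p\nmid n+1$. The derivations of $k[[x,y]]$ preserving the ideal $(f)$ are generated by
\[
\xi=2x\partial_x+(n+1)y\partial_y\quad\text{and}\quad\eta=2y\partial_x+(n+1)x^n\partial_y.
\]
On the normalization of each branch they induce regular vector fields vanishing at the origin. If $n=2m$ and $(x,y)=(t^2,t^{2m+1})$ then $\xi$ and $\eta$ induce $t\partial_t$ and $t^{2m}\partial_t$.
\end{lem}

\begin{proof}
We have $\xi f=2(n+1)f$. Subtracting a multiple of $\xi$ from a derivation preserving $(f)$ we get one which kills $f$. It is a multiple of $\eta$, because $f_x,f_y$ is a regular sequence. The formulas for even $n$ are immediate. For $n=2m-1$ the branches are $(x,y)=(t,\pm t^m)$, and the induced fields are $2t\partial_t$ and $\pm2t^m\partial_t$.
\end{proof}

\subsection{The obstruction space in Picard rank one}\label{ssec:field}

\begin{prop}\label{prop:rank1}
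Under the assumptions \eqref{eq:Fano} we have $\Ob(S_0,D_0)=0$.
\end{prop}

\begin{proof}
Suppose that $0\neq\sigma\in\Ob(S_0,D_0)$. We remove from $B$ all components along which the residue of $\sigma$ vanishes. By Theorem \ref{thm:quoted}(1) applied to $L=-K_S$ we have $\Ob(S,0)=0$, so $B\neq0$. Put $N=2K_{S_0}+D_0$. The isomorphism
\[
\Omega^{[1]}_{S_0}(\log D_0)(K_{S_0})\cong T_{S_0}(-\log D_0)(N)
\]
turns $\sigma$ into a vector field $v$ with values in $\cO(N)$ which preserves the ideal of $D_0$. If $\{y=0\}$ is a component of $D_0$ and $\sigma=(a\,dy/y+b\,dx)\otimes dx\wedge dy$ near its general point, then $v$ is a unit times $a\partial_x-by\partial_y$. So $v$ has a nonzero restriction to each component of $B_0$.

\smallskip
\emph{Step 1. The zeros of $v$.} Let $C$ be a component of $B_0$ and put $\bar C=\pi(C)$. Let $C^\nu$ be its normalization and $g$ the genus of $C^\nu$. Denote by $u$ the number of points of $C^\nu$ over $\Sing B_0$, and by $r_1,\ldots,r_h$ the orders of the singular points of $S$ on $\bar C$.

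The residue of $\sigma$ is a nonzero rational section of $K_{S_0}|_{C^\nu}$, regular wherever $D_0$ has normal crossings. Since $K_{S_0}\cdot C=K_S\cdot\bar C<0$, it has a pole. Hence $u\geq1$.

By Lemmas \ref{lem:genus} and \ref{lem:local} the field $v$ induces a nonzero regular section of $T_{C^\nu}\otimes\cO(N)$. It vanishes at the $u$ points over $\Sing B_0$ and at the $h$ points over $\Exc\pi$. Write the number of its zeros, counted with multiplicities, as $u+h+e$ with $e\geq0$. Lemma \ref{lem:sing}(c) gives $N\cdot C=-M\cdot\bar C+\sum1/r_j$. Taking degrees we obtain
\[
0<M\cdot\bar C=2-2g-u-e-\sum_{j=1}^h\Bigl(1-\frac1{r_j}\Bigr).
\]
It follows that $g=e=0$, $u=1$ and $h\leq1$. Put $r=r_1$ if $h=1$ and $r=1$ if $h=0$. Then
\begin{equation}\label{eq:MC}
M\cdot\bar C=1/r.
\end{equation}

\smallskip
\emph{Step 2. The curve $B$ is irreducible.} The components of $B_0$ meet pairwise, each has $u=1$, and $B_0$ has no triple points. So if $B_0$ is reducible then it consists of two smooth rational curves $C_1$ and $C_2$. Put $m=C_1\cdot C_2$, and let $r^{(i)}$ be the number $r$ for $C_i$. By \eqref{eq:adj} we have $(K_S+B)\cdot\bar C_i=m-1-1/r^{(i)}$. Together with \eqref{eq:MC} this gives
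\[
K_S\cdot\bar C_i=1-m\quad\text{and}\quad B\cdot\bar C_i=2m-2-1/r^{(i)}.
\]
Since $\rho(S)=1$, the first equality implies that $\bar C_1\equiv\bar C_2$. Then $B\cdot\bar C_i=2m$, which contradicts the second one.

Thus $B_0=C$ is a rational curve with one singular point, a cusp of type $\rA_{2m}$ for some $m\geq1$. Now \eqref{eq:adj} and \eqref{eq:MC} give
\begin{equation}\label{eq:numbers}
K_S\cdot B=1-2m\quad\text{and}\quad B^2=4m-2-1/r.
\end{equation}

\smallskip
\emph{Step 3. The prime $p$ divides $4r+1$.} We follow the proof of the Camacho--Sad formula \cite{CS}. The divisor $rB$ is Cartier. Let $f_\alpha$ be its local equations on an open cover of $S$, pulled back to $S_0$. Each $v(f_\alpha)/f_\alpha$ is a regular local section of $\cO(N)$. Define rational $1$-forms $\theta_\alpha$ on $C^\nu$ by
\[
\theta_\alpha(v|_{C^\nu})=\bigl(v(f_\alpha)/f_\alpha\bigr)|_{C^\nu}.
\]
Then $\theta_\alpha-\theta_\beta=d\log(f_\alpha/f_\beta)|_{C^\nu}$. At each point of $C^\nu$ take the residue of $\theta_\alpha$ for a chart containing this point. By the residue theorem the sum of these residues equals $\deg\cO(rB)|_{C^\nu}=rB^2$ in $k$.

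Poles can occur only at the zeros of $v|_{C^\nu}$, and these are simple by Step 1. Assume that $r>1$ and consider the chain of $(-2)$-curves meeting $C$. The divisor $N$ has degree $-1$ on its last component and degree $0$ on the others. So $v(f_\alpha)/f_\alpha$ vanishes on the last component, and then on the whole chain. Hence $\theta_\alpha$ is regular at the point where $C$ meets the chain.

At the cusp we may use the formal equation $f=(y^2-x^{2m+1})^r$. Write $v=a\xi+b\eta$ as in Lemma \ref{lem:local}. The zero is simple, so $a$ is a unit. We get
\[
\theta=\frac{r(4m+2)\,a}{at+bt^{2m}}\,dt,
\]
which has residue $r(4m+2)$. By \eqref{eq:numbers} we obtain $r(4m-2)-1\equiv r(4m+2)\pmod p$, that is, $p\mid4r+1$.

\smallskip
\emph{Step 4. A contradiction.} Since $K_S^2>0$, formula \eqref{eq:Noether} gives $r\leq9$. As $p\geq17$, Step 3 leaves $r\in\{4,7,9\}$. By \eqref{eq:numbers}
\[
K_S^2=\frac{(K_S\cdot B)^2}{B^2}=\frac{r(2m-1)^2}{d},\quad\text{where } d=2r(2m-1)-1.
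\]
This fraction is in lowest terms. By \eqref{eq:Noether} the number $d$ divides the least common multiple of the orders of the points of type (b), and the sum of $w(x)$ over these points is smaller than $10-r\leq6$. The values of $w$ which are smaller than $6$ are
\[
\begin{array}{c|cccccc}
\text{order}&3&5&7&9&11&13\\ \hline
w&2/3&8/5&18/7&32/9&50/11&72/13
\end{array}
\]
so $d$ divides one of $13$, $33$, $45$, $105$. Since $d\equiv2r-1\pmod{4r}$, we get $(r,d)=(7,13)$ or $(r,d)=(4,7)$. The first case is impossible, because $72/13>10-7$. In the second case $K_S^2=4/7$. Let $j\leq2$ be the number of points of type (b) of order $7$. Multiplying \eqref{eq:Noether} by $7$ and reducing modulo $7$ we get $4\equiv-18j\pmod7$, which fails for $j=0,1,2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}

We use Notation \ref{not:model}. By abundance $(S,\hf B)$ is a Mori fiber space. If the base is a point then $\Ob(Y,D)=0$ by Proposition \ref{prop:rank1}.

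If the base is a curve then a general fiber $F$ of the induced fibration of $Y$ satisfies $(2K_Y+D)\cdot F<0$. Hence $F\cong\P^1$ and $D\cdot F\leq3$. The horizontal components of $D$ have degree smaller than $p$ over the base, so $F$ meets $D$ transversally. The conormal sequence of $F$, twisted by $K_Y$, reads
\[
0\to\cO_{\P^1}(-2)\to\Omega^1_Y(\log D)(K_Y)|_F\to\cO_{\P^1}(D\cdot F-4)\to0.
\]
So every element of $\Ob(Y,D)$ vanishes on $F$, and again $\Ob(Y,D)=0$.

Finally, $H^2(Y,\cO_Y)=0$, because $\kappa(K_Y)=-\infty$. Thus $(Y,D)$ lifts to $W$. \qed

\section{Kodaira dimension zero}\label{sec:zero}

In this section $p>13$ and $\kappa(K_Y+\hf D)=0$. In Notation \ref{not:model} we have $K_S+\hf B\sim_\Q0$ by abundance.

\subsection{The index of the minimal model}

\begin{lem}[The index is tame]\label{lem:tame}
The index of $K_S+\hf B$ is prime to $p$.
\end{lem}

\begin{proof}
Write $K_{S_0}+\Theta=\pi^*(K_S+\hf B)$, so $\Theta\geq0$. If $\Theta=0$ then $12K_{S_0}\sim0$ by the classification of surfaces \cite{BM}. We may thus assume that $\Theta\neq0$. Then $S_0$ is ruled.

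Assume that $S_0$ is rational. Its Picard group is torsion-free, so the index is the common denominator of the coefficients of $\Theta$. By Lemma \ref{lem:sing} it suffices to show that $p$ does not divide the order of any point of type (b) or (c). For a connected component $B'$ of $B$, formula \eqref{eq:adj} gives
\[
\hf B'^2=(K_S+B')\cdot B'\geq-2.
\]
By the Hodge index theorem at most $\rho(S)-1$ connected components have $B'^2<0$. Hence $K_S^2=\frac14B^2\geq1-\rho(S)$, and \eqref{eq:Noether} yields
\[
\sum_x w(x)\leq9.
\]
So points of type (c) have orders at most $10$, and points of type (b) have orders at most $19$. Suppose that some order is divisible by $p$. Then it equals $p\in\{17,19\}$. The corresponding point has $w>\frac92$, so it is unique. By \eqref{eq:Noether} the denominator of $K_S^2$ is divisible by $p$. But $B$ passes through no point of type (b), so the denominator of $\frac14B^2$ is prime to $p$; a contradiction.

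Assume now that $S_0$ is not rational. Contract it to a $\P^1$-bundle $T$ over a curve $\Gamma$ of genus $g\geq1$ and let $\Theta_T\equiv-K_T$ be the image of $\Theta$. A horizontal component $C$ of $\Theta_T$ is not rational, so it comes from $B$ and has coefficient $\hf$. Therefore
\[
0=(K_T+\Theta_T)\cdot C\geq(K_T+C)\cdot C-\hf C^2\geq-\hf C^2.
\]
Thus all components of $\Theta_T$ are nef. Since $\Theta_T^2=8(1-g)\leq0$, we infer that $g=1$ and that the components are disjoint and have self-intersection number zero. In particular they are all horizontal. By adjunction they are smooth elliptic curves. Their total degree over $\Gamma$ is $4<p$, so they are \'etale over $\Gamma$.

Exceptional divisors over $(T,\Theta_T)$ have negative coefficients, hence $S_0=T$. There are no negative rational curves on $T$, so $S=T$. After an \'etale base change of degree dividing $24$ the curve $B$ splits into four disjoint sections. Then the bundle is trivial, the sections are constant, and the pullback of $2K_S+B$ is principal. Taking the norm we get $24(2K_S+B)\sim0$.
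\end{proof}

\subsection{Reflexive forms on normal K3 surfaces}

For $p>19$ the following lemma is contained in \cite[\S3]{Kaw}.

\begin{lem}\label{lem:K3forms}
Let $Z$ be a normal K3 surface with minimal resolution $\widetilde Z$ and exceptional divisor $E$. Assume that $H^0(Z,\Omega_Z^{[1]})\neq0$. Then $p\leq19$, this space is one-dimensional, and $Z$ has a point of type $\rA_{p-1}$. A generator extends to a section of $\Omega^1_{\widetilde Z}(\log E)$ which has a nonzero constant residue along each curve over this point.
\end{lem}

\begin{proof}
By Theorem \ref{thm:quoted}(2) a reflexive form extends to a section of $\Omega^1_{\widetilde Z}(\log E)$. Let $a_i\in k$ be its residues along the components $E_i$ of $E$. They determine the form, because $H^0(\widetilde Z,\Omega^1_{\widetilde Z})=0$ \cite{RS}. The residue sequence shows that $\sum a_ic_1(E_i)=0$ in $H^1(\widetilde Z,\Omega^1_{\widetilde Z})$. Hence $(a_i)$ lies in the kernel of the intersection matrix of $E$ over $k$.

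Only points of type $\rA_n$ with $p\mid n+1$ contribute to this kernel, each by the line spanned by $(1,2,\ldots,n)$. Since $E$ has at most $21$ components and $p\geq17$, there is at most one such point, and for it $n=p-1\leq18$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}

Assume that $p>19$. It suffices to find a formal lifting. By Lemmas \ref{lem:tame} and \ref{lem:cover} the pair $(S,\hf B)$ has a canonical cover $q\colon Z\to S$ with a cyclic group $G$ of order prime to $p$. In codimension one it is ramified only over $B$, with index $2$.

Assume that $Z$ is a normal K3 surface. Near a general point of $B=\{y=0\}$ the cover is given by $y=z^2$, and
\[
q^*\Bigl(\frac{dy}y\otimes dx\wedge dy\Bigr)=4\,dz\otimes dx\wedge dz.
\]
Since $K_Z\sim0$, pulling back embeds $\Ob(S,B)$ into $H^0(Z,\Omega^{[1]}_Z)$. The latter space vanishes by Lemma \ref{lem:K3forms}. Hence $\Ob(Y,D)=0$ and we are done.

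Assume that $Z$ is abelian. The obstruction to extending a $G$-equivariant lifting of $Z$ from $W_n$ to $W_{n+1}$ lies in the equivariant cohomology group $H^2_G(Z,T_Z)$. As $p\nmid|G|$, this group equals $H^2(Z,T_Z)^G$, and the obstruction is the same as the non-equivariant one. The latter vanishes, because abelian varieties are unobstructed \cite[Theorem 2.2.1]{Oort}. We get a $G$-equivariant formal lifting $(Z_n)$. The quotients $S_n=Z_n/G$ are flat liftings of $S$.

If $B\neq0$ then it is the image of the divisorial part of the fixed locus of the involution in $G$. This fixed locus is smooth over $W_n$, and its image provides liftings of the components of $B$. The action of the stabilizer of a point of $Z$ on the completed local ring $W[[x,y]]$ can be diagonalized. So at each point the formal lifting of $(S,B)$ has the same completion as an affine toric surface over $W$ with at most one of its invariant curves.

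The minimal resolution of a toric surface over $W$ is the blowup of a monomial ideal supported at the origin, and this blowup commutes with base change. Modulo $p^n$ the ideal is primary to the maximal ideal, so it defines an ideal sheaf on $S_n$. Blowing up these sheaves at all singular points we obtain a formal lifting of the log smooth pair $(S_0,D_0)$. The morphism $Y\to S_0$ is a composition of blowups and the direct image of $D$ is contained in $D_0$. By Lemma \ref{lem:blowup}(1) the pair $(Y,D)$ lifts formally. \qed

\section{Vanishing and indices}\label{sec:appl}

In this section $p>13$.

\subsection{Calabi--Yau pairs}

\begin{lem}[Comparison with the coefficient one half]\label{lem:compare}
Let $(Y,D)$ be log smooth and let $\Theta$ be a $\Q$-divisor supported on $D$ such that $K_Y+\Theta\sim_\Q0$. Assume that the components of $D$ whose coefficients in $\Theta$ are smaller than $\hf$ have a negative definite intersection matrix. Then one of the following holds.
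\begin{enumerate}[(1)]
\item $\kappa(K_Y+\hf D)=-\infty$.
\item $\kappa(K_Y+\hf D)=0$, $\Theta\leq\hf D$, and the index of $K_Y+\Theta$ is prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\hf D-\Theta=F^+-F^-$, where $F^\pm$ are effective and have no common component. Then $K_Y+\hf D\sim_\Q F^+-F^-$. By negative definiteness $F^+$ is the only effective $\Q$-divisor in its numerical class. So if $F^-\neq0$ then (1) holds.

If $F^-=0$ then $\kappa(K_Y+\hf D)=0$. In Notation \ref{not:model} we have $K_Y+\hf D=\psi^*(K_S+\hf B)+F'$ for an effective $F'\equiv F^+$. Hence $F'=F^+$ and $K_Y+\Theta=\psi^*(K_S+\hf B)$. Now Lemma \ref{lem:tame} gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:BS}}

Normal K3 surfaces in characteristics $17$ and $19$ need not be log liftable, so they require a separate argument.

\begin{prop}\label{prop:K3BS}
If $L$ is a big Weil divisor on a normal K3 surface $Z$ then $H^0(Z,\Omega_Z^{[1]}(-L))=0$.
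\end{prop}

\begin{proof}
Suppose otherwise. If $L$ is not ample then there is a curve $C$ with $L\cdot C\leq0$ and $C^2<0$. Its contraction leads to a normal K3 surface, on which the direct image of $L$ is again a counterexample. So we may assume that $L$ is ample. Replacing $L$ with $p^nL$ for a suitable $n\geq0$ we may also assume that
\begin{equation}\label{eq:maximal}
H^0(Z,\Omega_Z^{[1]}(-p^nL))=0\quad\text{for all } n\geq1.
\end{equation}

We show that $h^0(L)>0$ by a standard argument with the Cartier operator, cf.\ \cite{Hara}. Let $j\colon U\to Z$ be the inclusion of the smooth locus and let $F$ denote the Frobenius morphism. Let $\mathcal B\subseteq\mathcal Z\subseteq F_*\Omega^1_U$ be the sheaves of exact and of closed forms. Put $\mathcal B_L=j_*(\mathcal B(-L))$ and $\mathcal Z_L=j_*(\mathcal Z(-L))$. We claim that the sequences
\begin{gather*}
0\to\cO_Z(-L)\to F_*\cO_Z(-pL)\to\mathcal B_L\to0,\\
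0\to\mathcal B_L\to\mathcal Z_L\to\Omega_Z^{[1]}(-L)\to0
\end{gather*}
are exact. Over the smooth locus of a toric surface the untwisted sequences are split by the toric lifting of Frobenius \cite{BTLM}. For $p>5$ every rational double point has, \'etale locally, a toric cover of degree prime to $p$ which is \'etale off the singular point \cite{ArtinRDP}. The splittings descend by means of the trace. A split sequence stays exact after twisting and applying $j_*$, which proves the claim.

By \eqref{eq:maximal} the sheaves $\mathcal B_{p^nL}\subseteq\mathcal Z_{p^nL}$ have no sections for $n\geq0$. So the Frobenius maps $H^1(\cO_Z(-p^nL))\to H^1(\cO_Z(-p^{n+1}L))$ are injective. These groups vanish for $n\gg0$ by Serre duality and Serre vanishing, hence for all $n\geq0$. The two sequences now give injections
\[
0\neq H^0(\Omega_Z^{[1]}(-L))\hookrightarrow H^1(\mathcal B_L)\hookrightarrow H^2(\cO_Z(-L))\cong H^0(\cO_Z(L))^*.
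\]

Thus we may assume that $L$ is effective. A nonzero section of $\Omega^{[1]}_Z(-L)$ embeds $H^0(\cO_Z(L))$ into $H^0(\Omega_Z^{[1]})$. By Lemma \ref{lem:K3forms} we have $h^0(L)=1$, and $Z$ has a point $x$ of type $\rA_{p-1}$. Let $\mu\colon\widetilde Z\to Z$ be the minimal resolution. The generator of $H^0(\Omega^{[1]}_Z)$, viewed as a logarithmic form on $\widetilde Z$, vanishes along $\mu_*^{-1}L$. It has no zero over $x$, because its residues there are nonzero constants. Hence $x\notin\Supp L$.

Let $R$ be the root lattice spanned by the exceptional curves not lying over $x$. Its rank is at most $22-p\leq5$. Choose $\lambda\in R^\vee$ with minimal $|\lambda^2|$ such that $\widetilde L=\mu^*L-\lambda$ is integral. We have $h^0(\widetilde L)\leq h^0(L)=1$ and $h^0(-\widetilde L)=0$. The Riemann--Roch theorem gives
\[
L^2-|\lambda^2|=\widetilde L^2\leq-2,
\]
so $|\lambda^2|>2$. The contribution to $|\lambda^2|$ of a summand of $R$ of type $\rA_1,\ldots,\rA_5,\mathrm D_4,\mathrm D_5$ is at most $\frac12,\frac23,1,\frac65,\frac32,1,\frac54$, respectively. This leaves only $R=5\rA_1$ with $|\lambda^2|=\frac52$ and $R=\rA_2+3\rA_1$ with $|\lambda^2|=\frac{13}6$. In both cases $p=17$, $\rho(\widetilde Z)=22$ and $\widetilde L^2=-2$, so $L^2\in\{\frac12,\frac16\}$.

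The exceptional curves and $6\mu^*L$ span a sublattice of finite index in the N\'eron--Severi lattice of $\widetilde Z$. Its discriminant has $17$-adic valuation $1$. This is impossible, because the N\'eron--Severi lattice of a K3 surface of Picard rank $22$ has discriminant $-p^{2\sigma_0}$ for an integer $\sigma_0$ \cite{ArtinK3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
We may replace $B$ with $\lfloor B\rfloor$. By Theorem \ref{thm:quoted}(1) we may assume that $\kappa(K_X+B)=0$. Bigness and the existence of a nonzero section are preserved by birational contractions. So after running the MMP we may assume that $K_X+B\sim_\Q0$.

Let $f\colon Y\to X$ be a log resolution and let $f^*L=P+N$ be the Zariski decomposition. Blowing up further we may assume that the reduced divisor $D$ with support $f_*^{-1}B\cup\Exc f\cup\Supp N$ has simple normal crossings. The divisor $f^*f_*P$ is nef and $P\leq f^*f_*P\leq f^*L$, so $P=f^*f_*P$ by the maximality of $P$. Thus the nef and big divisor $P$ is orthogonal to all components of $\Exc f\cup\Supp N$, and their intersection matrix is negative definite. We apply Lemma \ref{lem:compare} to $K_Y+\Theta=f^*(K_X+B)$.

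In case (1) the pair $(Y,D)$ lifts to $W$ by Theorem \ref{thm:main}(1). The fractional part of $P$ is supported on $D$. By Theorem \ref{thm:quoted}(2),(3)
\[
H^0(\Omega_X^{[1]}(\log B)(-L))\subseteq H^0(\Omega_Y^1(\log D)(-\lceil f^*L\rceil))\subseteq H^0(\Omega_Y^1(\log D)(-\lceil P\rceil))=0.
\]

In case (2) we have $B=0$, the surface $X$ is klt and the index of $K_X$ is prime to $p$. The canonical cover $q\colon Z\to X$ is \'etale in codimension one, so it suffices to show that $H^0(Z,\Omega_Z^{[1]}(-q^*L))=0$. If $Z$ is abelian then this holds because $\Omega^1_Z$ is trivial. Otherwise it is Proposition \ref{prop:K3BS}. For the last assertion of the theorem see Example \ref{ex:BS}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:index}}

Let $f\colon Y\to X$ be a log resolution. Put $D=\Supp f_*^{-1}\Delta+\Exc f$ and $K_Y+\Theta=f^*(K_X+\Delta)$. The index of $K_Y+\Theta$ is $I$. Coefficients smaller than $\hf$ occur only on $\Exc f$, so Lemma \ref{lem:compare} applies. If $H^2(Y,\cO_Y)\neq0$ then $|K_X|\neq\emptyset$, so $\Delta=0$ and $I=1$. Assume that $H^2(Y,\cO_Y)=0$.

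If we are in case (2) of Lemma \ref{lem:compare} and $p\leq19$ then $I\leq66$ by Lemma \ref{lem:cover}. In all other cases $(Y,D)$ lifts to $W$ by Theorem \ref{thm:main}, and we specialize from characteristic zero as in \cite[Lemma 2.7]{BWX}. Let $Y'$ be the geometric generic fiber and let $\Theta'$ be the lifting of $\Theta$. The divisor $K_{Y'}+\Theta'$ has square zero and is orthogonal to an ample class, so it is numerically trivial. The lifting of $\Exc f$ has the same weighted dual graph as $\Exc f$. By Artin's criterion \cite{ArtinContr} it can be contracted to rational singularities of a projective surface $X'$. Let $\Delta'$ be the image of $\Theta'$. Then $(X',\Delta')$ is klt, $K_{X'}+\Delta'\equiv0$, and $\Delta'$ has the same coefficients as $\Delta$.

Let $I'$ be the index of $K_{X'}+\Delta'$. We have $\varphi(I')\leq21$ by Lemma \ref{lem:cover}, and $I'\leq21$ in case $\Delta=0$ by \cite[Theorem C]{Blache}. The divisor $I'(K_{Y'}+\Theta')$ is integral and principal. By semicontinuity the same holds for $I'(K_Y+\Theta)$. Hence $I$ divides $I'$, which proves the theorem. \qed

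\section{Optimality of the assumptions}\label{sec:optimal}

\subsection{Trigonal curves with a wild cusp}

Let $(p,n,\alpha,\beta)$ be one of
\[
(7,3,5,4),\quad(11,3,5,2),\quad(13,3,5,1),\quad(19,4,7,1).
\]
In each case $3\alpha-2\beta=p$. Write $\F_n=\A^2\cup\Sigma\cup F_\infty$, where $\Sigma$ is the negative section and $F_\infty$ is a fiber. We use coordinates $(s,z)$ on $\A^2$ and $(t,z')=(1/s,z/s^n)$ near $F_\infty\setminus\Sigma$. Let $C\subseteq\F_n$ be the closure of
\[
z^3+s^\alpha z+s^\beta=0.
\]
It is disjoint from $\Sigma$. Up to sign, the discriminant of this cubic is
\[
4s^{3\alpha}+27s^{2\beta}=4s^{2\beta}(s-s_0)^p\quad\text{for some } s_0\in k^*.
\]
So $C$ has a cusp of type $\rA_{p-1}$ over $s_0$. Over $s=0$ it has a smooth point, a point of type $\rA_2$ or a point of type $\mathrm E_6$ for $\beta=1,2,4$, respectively. Near $F_\infty$ its equation is $z'^3+tz'+t^{3n-\beta}=0$. This is a node, with one branch tangent to $F_\infty$. There are no other singular points.

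The proof below uses the Wronskian familiar from the Mason--Stothers inequality.

\begin{prop}\label{prop:nonlift}
Let $\tau\colon Y\to\F_n$ be a birational morphism and let $(Y,D)$ be log smooth. Assume that $D$ contains the proper transforms of $\Sigma$ and $C$ and all $\tau$-exceptional curves over $\A^2$. If $n=3$, assume also that $D$ contains the proper transform of $F_\infty$ and that the latter is disjoint from the proper transform of $C$. Then $(Y,D)$ does not lift to $W_2$.
\end{prop}

\begin{proof}
Suppose that it does. By Lemma \ref{lem:blowup}(2) the lifting is obtained from a lifting of $\F_n$ by successively blowing up sections. The images of the lifted components of $D$ pass through these sections with the same multiplicities as on the special fiber. A $(-1)$-curve has a unique lifting, so this applies in particular to the exceptional divisors of the blowups over $\A^2$. We will use the following observation. If a smooth relative curve passes through successive infinitely near centers at which a relative divisor has multiplicities $m_1,\ldots,m_j$, then the restriction of the equation of this divisor to the curve vanishes to order at least $m_1+\dots+m_j$ along the first center.

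Since $H^1(\F_n,T_{\F_n}(-\log\Sigma))=0$, the lifting of $(\F_n,\Sigma)$ is the standard one. After a change of $z$ the lifting of $C$ has an equation
\[
\Phi=z^3+a(s)z+b(s),
\]
where $a,b\in W_2[s]$ have degrees at most $2n$ and $3n$ and reduce to $s^\alpha$ and $s^\beta$. Put
\[
J=2ab'-3a'b.
\]
This polynomial has degree at most $5n-2$. Its analogue in the coordinates $(t,z')$ is $-t^{5n-2}J(1/t)$. We have $J\equiv(2\beta-3\alpha)s^{\alpha+\beta-1}\equiv0\pmod p$. The coefficient of $s^{\alpha+\beta-1}$ in $J$ is
\[
\sum_{i+j=\alpha+\beta}(2j-3i)a_ib_j=-p,
\]
because $a_i$ and $b_j$ are both divisible by $p$ unless $(i,j)=(\alpha,\beta)$. Thus $J=pJ_1$ for a \emph{nonzero} section $J_1$ of $\cO_{\P^1_k}(5n-2)$. If $J$ vanishes to order $m$ along a section over $W_2$ then $J_1$ vanishes to order at least $m$ at its closed point. We also note that
\begin{equation}\label{eq:Tjurina}
J\in(\Phi,\Phi_z,\Phi_s),
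\end{equation}
since modulo this ideal $a=-3z^2$, $b=2z^3$ and $b'=-a'z$. We now count the zeros of $J_1$.

\smallskip
\emph{The point $s_0$.} By Weierstrass preparation, near the cusp $\Phi$ is a unit times $u^2-g(s)$, where $(s,u)$ are formal coordinates. Put $m=(p-1)/2$. The first $m$ centers over the cusp have multiplicity $2$, and each one after the first lies on the exceptional divisor of the previous blowup. So the first center is $(s,u)=(\tilde s_0,0)$ for a lifting $\tilde s_0$ of $s_0$, and by induction $g=(s-\tilde s_0)^{2m}g_m$. After $m$ blowups the curve is given by $u_m^2=g_m(s)$. The next two centers lie both on this curve and on the $m$-th exceptional divisor $\{s=\tilde s_0\}$. Hence $u_m^2-g_m(\tilde s_0)$ has a double root, that is, $g_m(\tilde s_0)=0$. Thus $(s-\tilde s_0)^p$ divides $g$. By \eqref{eq:Tjurina} we have $J\in(u,g,g')$, so $J_1$ vanishes at $s_0$ to order at least $p-1$.

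\smallskip
\emph{The point $\infty$.} The node is blown up, so the lifted curve has multiplicity $2$ along a section over $F_\infty$. By \eqref{eq:Tjurina} the section $J_1$ vanishes at $\infty$. For $n=4$ we have found $19>5n-2$ zeros, which is a contradiction.

Let $n=3$, and let $\tilde a(t)$ and $\tilde b(t)$ be the coefficients of the equation in the coordinates $(t,z')$. The lifting $\{t=t_0\}$ of $F_\infty$ passes through two centers, of multiplicities $2$ and $1$. So the cubic $z'^3+\tilde a(t_0)z'+\tilde b(t_0)$ has a triple root, which must be $0$. Hence $\tilde a(t_0)=\tilde b(t_0)=0$, and multiplicity $2$ gives $\tilde b'(t_0)=0$. Therefore $J_1$ vanishes at $\infty$ to order at least $2$.

\smallskip
\emph{The point $0$.} We claim that $J_1$ vanishes there to order at least $2\beta-2$. We may assume that $\beta>1$. Let $(s_1,z_1)$ be the first center, so $s_1,z_1\in pW_2$. If $\beta=2$ then multiplicity $2$ gives
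\[
a(s_1)=-3z_1^2=0,\quad b(s_1)=2z_1^3=0,\quad b'(s_1)=-a'(s_1)z_1=0,
\]
because $p^2=0$. So the order is at least $2$. If $\beta=4$ then multiplicity $3$ gives $z_1=0$, and the cubic part of $\Phi$ has the form $z^3+c_1z(s-s_1)^2+c_2(s-s_1)^3$. The next three centers lie on the curve and on the first exceptional divisor. So this cubic form is a cube, that is, $c_1=c_2=0$. Then $a$ and $b$ vanish along $s_1$ to orders at least $3$ and $4$, and $J$ vanishes to order at least $6$.

\smallskip
For $n=3$ we have found $(p-1)+2+(2\beta-2)=14>5n-2$ zeros; a contradiction.
\end{proof}

\subsection{The examples}

\begin{ex}[Log del Pezzo pairs which are not log liftable]\label{ex:dP}
Let $p\in\{7,11,13\}$ and $\beta=(15-p)/2$. Let $S=\P(1,2,5)$, with coordinates $x,y,z$, and let
\[
B=\{f=0\},\quad\text{where } f=z^3+y^5z+x^py^\beta.
\]
Since $\deg f=15<16$, the divisor $-(K_S+\hf B)$ is ample. In the chart $x=1$ the curve $B$ is $C\cap\A^2$, which has only simple singularities. In the orbifold charts $y=1$ and $z=1$ it meets $\{x=0\}$ transversally. Hence the pair $(S,\hf(B+\{x=0\}))$ is klt. In particular $(S,\hf B)$ is a log del Pezzo pair.

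The fan of $S$ has rays $(1,0)$, $(0,1)$, $(-2,-5)$. The minimal resolution adds the rays $(0,-1)$, $(-1,-3)$, $(-1,-2)$. The first two of these correspond to $\Sigma$ and $F_\infty$ on $\F_3$. So the minimal resolution is obtained from $\F_3$ by the two blowups which separate $C$ from $F_\infty$, and the curves $\Sigma$ and $F_\infty$ are exceptional over $S$. Thus Proposition \ref{prop:nonlift} applies to every log resolution of $(S,B)$, and none of them lifts to $W_2$. As in the proof of Corollary \ref{cor:dP}, these resolutions have $\kappa(K_Y+\hf D)=-\infty$.
\end{ex}

\begin{ex}[Failure of the Bogomolov--Sommese vanishing]\label{ex:BS}
With $p$ and $f$ as in Example \ref{ex:dP}, let
\[
Z=\{u^2=xf\}\subseteq\P(1,2,5,8).
\]
This is the double cover of $S$ branched along $B+\{x=0\}\sim-2K_S$. It is klt, singular and has $K_Z\sim0$, so it is a normal K3 surface. Since $\partial f/\partial x=0$, the derivation $2x\partial_x+u\partial_u$ preserves the ideal of $Z$. It defines a nonzero vector field which vanishes along the ample Weil divisor $L=\{x=u=0\}$. We have $T_Z\cong\Omega_Z^{[1]}$, hence $H^0(Z,\Omega_Z^{[1]}(-L))\neq0$. Vector fields of multiplicative type on normal K3 surfaces, such as this one, were studied by Matsumoto \cite{Matsumoto}.
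\end{ex}

\begin{ex}[A rational pair in characteristic $19$]\label{ex:19}
Let $p=19$, let $Y$ be a log resolution of $(\F_4,\Sigma+C)$, and let $D$ be the sum of the exceptional divisor and the proper transform of $\Sigma+C$. We have $2K_{\F_4}+\Sigma+C\sim0$, and $\Sigma+C$ has only double points. So $K_Y+\hf D$ is $\Q$-linearly equivalent to an effective exceptional divisor, and $\kappa(K_Y+\hf D)=0$. By Proposition \ref{prop:nonlift} the pair $(Y,D)$ does not lift to $W_2$.
\end{ex}

These examples complete the proofs of Theorems \ref{thm:main} and \ref{thm:BS} and of Corollary \ref{cor:dP}. We finish by discussing the other assumptions of Theorem \ref{thm:main}.

\begin{rem}[The coefficient and the Kodaira dimension]
On $\P^1\times\P^1$ consider the curves $y=0$, $y=1$, $y=\infty$ and $y=x^p$. Let $(Y,D)$ be the minimal log resolution with the reduced total transform of their sum. A general fiber of the first projection meets $D$ four times. So $\kappa(K_Y+cD)=-\infty$ for $c<\hf$, and $\kappa(K_Y+\hf D)\leq1$. By Lemma \ref{lem:blowup}(2) a lifting to $W_2$ would give a lifting of the Frobenius morphism of $\P^1$ totally ramified along three sections. In suitable coordinates it would be $x\mapsto x^p$, and we would have $x^p-1=(x-1)^p$ in $W_2[x]$, which is false. Hence, however large $p$ is, one can neither lower the coefficient $\hf$ nor allow Kodaira dimension $1$.
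\end{rem}

\begin{rem}[Formal and projective liftings of K3 surfaces]\label{rem:K3}
Let $Y$ be the minimal resolution of a normal K3 surface and let $D$ be the exceptional divisor, so $\kappa(K_Y+\hf D)=0$. By \cite{SZ}, for infinitely many $p$ there are examples in which $D$ has $20$ components. Such a pair has no projective lifting to characteristic zero, because the generic fiber would have Picard rank at least $21$. So the condition $H^2(Y,\cO_Y)=0$ in Theorem \ref{thm:main}(2) cannot be dropped, and in the K3 case of \cite[Theorem 1.3(3)]{Kaw} one obtains in general only a formal lifting.

For $p=19$ there are examples in which $D$ has $21$ components \cite{Shimada}. They do not lift even formally. Indeed, in the second de Rham cohomology of a formal lifting, which has rank $22$, the classes of the components would span a nondegenerate submodule of rank $21$ orthogonal to the isotropic line $\mathrm{Fil}^2$. This is impossible, so $p_0=19$ remains optimal for formal liftings in the setting of \cite{Kaw}.
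\end{rem}

\end{document}
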